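\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sign}}

\title{Random Iteration of Maps on a Cylinder:\\ a short proof of diffusion across resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the diffusion limit stated by Castej\'on and Kaloshin for random compositions of two maps of the form
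\[
(\theta,r)\longmapsto\big(\theta+r+\eps u_{\pm1}(\theta,r),\ r+\eps v_{\pm1}(\theta,r)\big),
\]
where $v_{\pm1}$ are trigonometric polynomials in $\theta$ with zero mean. On the time scale $\eps^{-2}$ the action $r$ converges to a diffusion process on the line, resonances included.

Away from resonances the proof uses one corrector and the unique ergodicity of irrational rotations. At a resonance it uses a Liouville property of the heat equation along the separatrix. The averaged pendulum may have degenerate equilibria. The drift may have poles, which can occur when the maps do not preserve area.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation: Arnold diffusion}

Arnold \cite{Arn} constructed a nearly integrable Hamiltonian system in which an action drifts by an amount of order one. Chirikov \cite{Ch} observed numerically that such a drift looks random. Near Arnold's example, the dynamics on a normally hyperbolic invariant lamination is modelled by a random composition of nearly integrable maps of a cylinder \cite{KZZ}. This leads to the question of whether the action of such a composition converges to a diffusion.

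\subsection{Random iteration of cylinder maps}

The model and the limit theorem are due to Castej\'on and Kaloshin \cite{CK}. Their approach combines a normal form with a division of the cylinder into strips of $\eps$-dependent width. Totally irrational, imaginary rational and real rational strips, and two kinds of transition zones, are studied separately. Castej\'on, Guardia and Kaloshin \cite{CGK} develop this scheme away from resonances. For the resonant zones they refer to a companion paper, which we have not seen. Guardia, Kaloshin, Mart\'in and Roldan \cite{GKMR} use a similar decomposition in the three body problem.

Near a resonance the system is a randomly perturbed pendulum. For perturbations by white noise, the behaviour at a separatrix is described by the gluing conditions of Freidlin and Wentzell \cite[Ch.~8]{FW} and Freidlin and Weber \cite{FWe}. Yan \cite{Y} treats fast oscillating perturbations. These results concern processes driven by Brownian motion, whereas our noise is discrete, and we do not use them.

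Several ideas below are borrowed. The corrector and the pendulum energy appear, in other coordinates, in \cite{CK}. Perturbed test functions go back to \cite{PSV}, and for averaging by limits of occupation measures see \cite{Ku}. The heat equation in a boundary layer along a separatrix is classical, and Sowers \cite{So} solves it to construct test functions that give the gluing conditions. Gluing conditions are derived from estimates on densities in \cite{DLPS}.

What we add is a way to avoid solving any boundary layer problem. We show that the limiting occupation density in the layer is constant, and we carry this information to distances of order one with a single family of test functions. We need no Diophantine estimates, exit time estimates or diffusions on graphs.

\subsection{Diffusion processes and scale functions}\label{sec:diff}

A diffusion with drift $b$ and variance $\sigma^2>0$ is a solution of
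\begin{equation}\label{sde}
dR_t=b(R_t)\,dt+\sigma(R_t)\,dB_t .
\end{equation}
Its generator is $Af=bf'+\frac12\sigma^2f''$. In \cite{CK} the coefficients are taken to be Lipschitz. The drift of the model can have simple poles, so we recall the definition that also covers this case.

Suppose that near each point $r_*$ the function $2b/\sigma^2$ is the sum of $\alpha/(r-r_*)$ and a $C^2$ function. We call $\alpha$ the \emph{exponent} of $r_*$, and we call $r_*$ a \emph{pole} if $\alpha\ne0$. Let $r_0$ have exponent less than $1$. Remove from $\R$ the poles with $\alpha\ge1$, and let $I$ be the component containing $r_0$. The \emph{scale function} $S$ on $I$ is defined by
\[
S'(r)=\exp\Big(-\,\mathrm{p.v.}\!\int^r 2b/\sigma^2\Big).
\]
Near $r_*$ the derivative $S'$ is $|r-r_*|^{-\alpha}$ times a positive $C^3$ function. In particular $S$ tends to infinity at the finite endpoints of $I$.

Put $\varsigma(S(r))=\sigma(r)S'(r)$ if $r\in I$ is not a pole. Put $\varsigma=1$ at the images of poles with $|\alpha|<1$, and $\varsigma=0$ at all other points of $\R$. Since $\int\varsigma^{-2}\,dS=\int dr/(\sigma^2S')$, the zeros of $\varsigma$ are exactly the points near which $\varsigma^{-2}$ is not integrable. By Theorem \ref{ES}, the equation
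\begin{equation}\label{natural}
dY_t=\varsigma(Y_t)\,dB_t,\qquad Y_0=S(r_0),
\end{equation}
has a weak solution that is unique in law. \emph{The diffusion with drift $b$ and variance $\sigma^2$} is $R=S^{-1}(Y)$; in our setting the proof shows that $Y$ stays in $S(I)$. If $b$ and $\sigma$ are Lipschitz, It\^o's formula shows that $R$ is the usual solution of \eqref{sde}.

\section{The model and statement of the main result}

Let $\T=\R/\Z$, $l\ge4$ and $0<a\le1/2$. Let $\om_n=\pm1$ be independent fair signs, and consider the orbit
\begin{equation}\label{model}
\begin{aligned}
\theta_{n+1}&=\theta_n+r_n+\eps u_{\om_n}(\theta_n,r_n)+O(\eps^{1+a}),\\
r_{n+1}&=r_n+\eps v_{\om_n}(\theta_n,r_n)+\eps^2w_{\om_n}(\theta_n,r_n)+O(\eps^{2+a}).
\end{aligned}
\end{equation}
The functions $u_{\pm1},v_{\pm1},w_{\pm1}$ have bounded $C^l$ norms on $\T\times\R$. The remainders need only be uniformly bounded. They may depend on $n$ and on all $\om_k$ with $k\le n$. Thus $\om_n$ is independent of $(\theta_n,r_n)$, as it is throughout the argument of \cite{CK}.

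Write $\bar u,\bar v,\bar w$ for the averages over the two signs, and put $v=\frac12(v_1-v_{-1})$. For a function $F(\theta,r)$ and a reduced fraction $p/q$ with $q\ge1$, put
\[
F^+(\theta,r)=F(\theta+r,r),\qquad \av F=\int_0^1F\,d\theta,\qquad
[F]_{p/q}(\theta)=\frac1q\sum_{j=0}^{q-1}F\Big(\theta+\frac jq,\frac pq\Big).
\]
In an expression such as $F_r^+$ the derivative is taken before the shift. Our hypotheses, labelled as in \cite{CK}, are the following.
\begin{itemize}
\item[{\bf [H0]}] $\av{v_{\pm1}}=0$ for all $r$.
\item[{\bf [H2]}] $\sigma^2(r):=\av{v^2}>0$ for all $r$.
\item[{\bf [H3]}] $v_{\pm1}$ are trigonometric polynomials in $\theta$ of degree at most $d$.
\item[{\bf [H4$'$]}] For $q\le2d$, the functions $[v^2]_{p/q}$ and $[\bar v]_{p/q}$ have no common zero.
\end{itemize}
For $q>2d$ we have $[v^2]_{p/q}>0$ automatically, because $v(\cdot,p/q)$ has at most $2d$ zeros.

Call $p/q$ a \emph{resonance} if $[\bar v]_{p/q}\not\equiv0$, and let $\cR$ be the set of resonances. A resonance has $q\le d$. With $\bar v^{(k)}(r)$ denoting the Fourier coefficients of $\bar v$, the function
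\begin{equation}\label{psi}
\psi(\theta,r)=\sum_{0<|k|\le d}\frac{\bar v^{(k)}(r)}{1-e^{2\pi ikr}}\,e^{2\pi ik\theta}
\qquad\text{solves}\qquad \psi-\psi^+=\bar v .
\end{equation}
It is $C^{l-1}$ for $r\notin\cR$, and $(r-r_*)\psi$ is $C^l$ near $r_*\in\cR$. Define
\begin{equation}\label{drift}
E_2=\bar w+\psi_\theta^+\bar u+\psi_r^+\bar v,\qquad
b(r)=\av{E_2}=\big\langle\bar w-\psi\,\bar v_r+\psi_\theta^+(\bar u-\bar v)\big\rangle .
\end{equation}
The last equality is checked in Section \ref{sec:NF}. It shows that $b$ has at most simple poles, all in $\cR$. If there are none, then $b$ and $\sigma$ are Lipschitz.

\begin{thm}\label{main}
Assume {\bf [H0]}, {\bf [H2]}, {\bf [H3]} and {\bf [H4$'$]}. Fix $(\theta_0,r_0)$, where $r_0$ is not a pole of $b$ with exponent $\alpha\ge1$. As $\eps\to0$, the process $t\mapsto r_{\lfloor t/\eps^2\rfloor}$ converges weakly to the diffusion $R$ with drift $b$ and variance $\sigma^2$ started at $r_0$. In particular, if $n_\eps\eps^2\to s$, then $r_{n_\eps}-r_0$ converges weakly to $R_s-r_0$.
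\end{thm}

\begin{itemize}
\item This contains Theorem 2.1 of \cite{CK}, whose limit is a solution of \eqref{sde} with Lipschitz coefficients. In that situation no initial point is excluded.

\item For $q=1$, condition {\bf [H4$'$]} is hypothesis [H1] of \cite{CK}. For $q\ge2$ it follows from hypothesis [H4] there, which reads $[v^2]_{p/q}>0$. That inequality is incompatible with {\bf [H0]} when $q=1$, so it is essential to allow $[v^2]_{p/q}$ to have zeros. Condition {\bf [H4$'$]} is the version adopted in \cite{CGK}. Hypothesis [H5] is not needed.

\item The generating function of \cite{CK} satisfies $\partial_\theta S_1=-\psi$ away from resonances, and $b$ is the mean of the $\eps^2$ coefficient in the normal form of that paper. The closed formula first given there for this coefficient is misprinted. For standard maps it would give $b=-\frac12\av{\bar v^2}$, contrary to \cite[Theorem 2.2]{CK}.

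\item Poles do occur. Let $w_{\pm1}=0$ and
\[
v_{\pm1}=\sin2\pi\theta\pm(2\cos2\pi\theta+\cos4\pi\theta),\qquad u_{\pm1}=v_{\pm1}+c\sin2\pi\theta .
\]
The function $v$ has exactly two zeros. They are not antipodal and $\bar v$ does not vanish at them, so {\bf [H4$'$]} holds. Here $b=-\frac{\pi c}{2}\cot\pi r$.
\end{itemize}

For standard maps, \eqref{drift} gives $b=0$, and we obtain the vertical central limit theorem.

\begin{thm}
Under the same hypotheses, suppose that $u_{\pm1}=v_{\pm1}$ do not depend on $r$ and that $w_{\pm1}=0$. If $n_\eps\eps^2\to s$, then $r_{n_\eps}-r_0$ converges weakly to $\mathcal N(0,s\sigma^2)$.
\end{thm}

\section{Strategy of the proof}

\subsection{Two kinds of strips}

Fix $T>0$. For $n\le T\eps^{-2}$ consider the occupation measure
\[
\mu_\eps=\eps^2\sum_{k<n}\mathrm{Law}(\theta_k,r_k),
\]
whose mass is at most $T$. In the two propositions below, $n$, the initial point and the remainders may depend on $\eps$ arbitrarily. The conclusions are therefore uniform in these data.

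\begin{prop}\label{nonres}
If $f\in C^3$ and $f'$ has compact support in $\R\setminus\cR$, then
\[
\E f(r_n)-f(r_0)-\int Af\,d\mu_\eps\to0 .
\]
\end{prop}

At a resonance two things must be ruled out: that the process sticks there, and that it prefers one side, as a skew Brownian motion does. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $\chi'>0$ on $(1,2)$.

\begin{prop}\label{res}
Let $r_*\in\cR$ have exponent $\alpha<1$, and put $x=r-r_*$. For small $\delta>0$ the following hold, with $C$ independent of $\delta$.
\begin{itemize}
\item[(a)] $\limsup_{\eps\to0}\mu_\eps(\delta\le|x|\le2\delta)\le C\delta^{1+\alpha}$. If $\alpha>-1$, the same bound holds for the set $\{|x|\le\delta\}$.
\item[(b)] The odd function $k_\delta(x)=\delta^{-2}x|x|^{-\alpha}\chi'(x^2/2\delta^2)$ satisfies
\[
\limsup_{\eps\to0}\Big|\int k_\delta\,d\mu_\eps\Big|\le C(\delta+\delta^{1-\alpha}).
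\]
\end{itemize}
\end{prop}

\subsection{From the local estimates to the diffusion on the line}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tight} the rescaled processes are tight, and any limit point $Z$ is continuous. We show that $Y=S(Z)$ solves \eqref{natural}.

Conditioned on the past at any given time, the orbit is again of the form \eqref{model}. Both propositions therefore apply conditionally. In particular, $f(Z_t)-\int_0^tAf(Z_s)\,ds$ is a martingale for $f$ as in Proposition \ref{nonres}.

Take $\zeta\in C_c^\infty(I)$, constant near each resonance, and define $f$ and $f_\delta$ by
\[
f'=\zeta S',\qquad f_\delta'=\zeta S'\prod_{r_*\in\cR\cap I}\chi\Big(\frac{(r-r_*)^2}{2\delta^2}\Big),\qquad f(r_0)=f_\delta(r_0)=0 .
\]
Then $f_\delta\to f$ uniformly as $\delta\to0$, and Proposition \ref{nonres} applies to $f_\delta$. Since $AS=0$,
\[
Af_\delta=\tfrac12\sigma^2S'\zeta'+\sum_{r_*}c_{r_*}\,k_\delta(r-r_*)\,\big(1+O(\delta)\big),
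\]
where the sum is finite and the $c_{r_*}$ are constants. We have $|k_\delta|\le C\delta^{-1-\alpha}$, and $k_\delta$ is supported in $\delta\le|x|\le2\delta$. By Proposition \ref{res}, the conditional expectation of the time integral of the sum tends to zero with $\delta$. Hence $f(Z_t)-\frac12\int_0^t(\sigma^2S'\zeta')(Z_s)\,ds$ is a martingale.

Taking $\zeta=1$ on larger and larger compact intervals, we see that $Y$ is a continuous local martingale until $Z$ leaves $I$. Such a process is a time-changed Brownian motion and cannot tend to $+\infty$ or to $-\infty$. So $Z$ never leaves $I$.

Applying Proposition \ref{nonres} to test functions and their squares shows that the quadratic variation of $Y$ grows at the rate $(\sigma S')^2(Z_t)$ while $Z_t\notin\cR$. By the occupation times formula, it does not grow while $Z_t\in\cR$. By Proposition \ref{res}(a), $Z$ spends zero time at resonances with $|\alpha|<1$, and $\varsigma$ vanishes at the images of the other resonances in $I$. Thus the quadratic variation is $\int_0^t\varsigma^2(Y_s)\,ds$, and $Y$ is a weak solution of \eqref{natural}. Uniqueness in law completes the proof.
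\end{proof}

\subsection{Plan of the rest of the paper}

Section \ref{sec:NF} contains the one-step expansion on which everything rests, and the proof of tightness. Proposition \ref{nonres} is proved in Section \ref{sec:NR}, and Proposition \ref{res} in Sections \ref{sec:pend}--\ref{sec:sep}. The appendix states two classical theorems and proves the Liouville lemma.

\section{A normal form for test functions}\label{sec:NF}

We correct the test function and leave the coordinates unchanged.

\begin{lem}\label{corr}
Suppose that $f'$ and $\Psi=f'\psi$ have bounded $C^2$ norms, and put $F=f+\eps\Psi$. Then
\begin{equation}\label{step}
F(\theta_{n+1},r_{n+1})-F(\theta_n,r_n)=\eps\om_nf'v+\eps^2g_{f,\om_n}+O(\eps^{2+a}),
\end{equation}
with the right side evaluated at $(\theta_n,r_n)$. The functions $g_{f,\pm1}$ are bounded, and their average is
\begin{equation}\label{gf}
g_f=f'\bar w+\tfrac12f''(v^2+\bar v^2)+\Psi_\theta^+\bar u+\Psi_r^+\bar v .
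\end{equation}
For $r\notin\cR$,
\begin{equation}\label{gf2}
g_f=f'E_2+\tfrac12f''\big(v^2+\psi^2-(\psi^+)^2\big),\qquad\text{so that}\qquad\av{g_f}=Af .
\end{equation}
\end{lem}

\begin{proof}
Expand $f$ at $r_n$ and $\Psi$ at $(\theta_n+r_n,r_n)$. By \eqref{psi}, the term of order $\eps$ is $f'v_{\om_n}+\Psi^+-\Psi=\om_nf'v$. The term of order $\eps^2$ is
\[
g_{f,\om}=f'w_\om+\tfrac12f''v_\om^2+\Psi_\theta^+u_\om+\Psi_r^+v_\om .
\]
For \eqref{gf2}, use $\Psi_r=f''\psi+f'\psi_r$ and $\bar v^2+2\psi^+\bar v=\psi^2-(\psi^+)^2$.
\end{proof}

To check \eqref{drift}, differentiate \eqref{psi} in $r$, which gives $\psi_\theta^++\psi_r^+=\psi_r-\bar v_r$. Multiply by $\psi=\psi^++\bar v$ and integrate in $\theta$. Since $\av{\psi^+\psi_\theta^+}=0$ and $\av{\psi^+\psi_r^+}=\av{\psi\psi_r}$, we get $\av{(\psi_\theta^++\psi_r^+)\bar v}=-\av{\psi\bar v_r}$, as required.

\begin{lem}\label{tight}
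The processes $t\mapsto r_{\lfloor t/\eps^2\rfloor}$ are tight, and their limit points are continuous.
\end{lem}

\begin{proof}
Take $f'(r)=\sin^2(\pi d!\,r)$. This function cancels every small denominator in \eqref{psi}, so Lemma \ref{corr} applies. Burkholder's inequality gives
\[
\E|f(r_n)-f(r_m)|^4\le C\big(\eps^2(n-m)\big)^2,\qquad m<n\le T\eps^{-2}.
\]
By Kolmogorov's criterion, the linear interpolations of $f(r_n)$ are tight in $C[0,T]$. The claim follows because $f$ is a homeomorphism of $\R$.
\end{proof}

\section{Analysis of the martingale problem in each kind of strip}

\subsection{The non-resonant case}\label{sec:NR}

\begin{proof}[Proof of Proposition \ref{nonres}]
Summing \eqref{step} gives
\begin{equation}\label{sum}
\E f(r_n)-f(r_0)=\int g_f\,d\mu_\eps+o(1).
\end{equation}
It is therefore enough to show that $\int(g_f-\av{g_f})\,d\mu=0$ for every vague limit point $\mu$ of $\mu_\eps$. By \eqref{model}, such a measure is invariant under $(\theta,r)\mapsto(\theta+r,r)$.

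Let $p/q\notin\cR$. Choose $\xi\in C_c^\infty(\R)$ with $\xi'(0)=1$, and apply \eqref{sum} to a function $f_1$ with $f_1'=\delta\,\xi((r-p/q)/\delta)$. The left side is $O(\delta^2)$. In \eqref{gf2} the first term is $O(\delta)$, and $f_1''(\psi^2-(\psi^+)^2)$ has zero $\mu$-integral by invariance. Hence $\int f_1''v^2\,d\mu=O(\delta)$. Letting $\delta\to0$ and using invariance again, we get
\[
0=\int_{r=p/q}v^2\,d\mu=\int_{r=p/q}[v^2]_{p/q}\,d\mu .
\]
Since $[\bar v]_{p/q}\equiv0$, condition {\bf [H4$'$]} gives $[v^2]_{p/q}>0$. So $\mu(r=p/q)=0$.

Off the resonances, $\mu$ is thus carried by circles with irrational $r$. On these circles its conditional measures are Lebesgue measure, by unique ergodicity.
\end{proof}

\subsection{The resonant case: the pendulum}\label{sec:pend}

Fix a resonance $r_*=p/q$ with exponent $\alpha<1$, and a strip $|x|\le\delta_0$ that contains no other resonance. Put
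\[
\kappa=\sqrt\eps,\qquad \ell=\eps^{1/4},\qquad P=x/\kappa,\qquad \beta=\tfrac12(1+\alpha)<1 .
\]
Lemma \ref{corr} applies in the strip to $f=x^2/2$, for which $\Psi=x\psi$. Let $\Psi_*=\max_\theta\Psi(\theta,r_*)$ and define
\[
h=\frac{P^2}2+\Psi-\Psi_*,\qquad V=\Psi(\cdot,r_*)-\Psi_*,\qquad D=[v^2]_{p/q},\qquad g=[g_f]_{p/q}.
\]
By \eqref{psi}, $V'=-[\bar v]_{p/q}$. So $V$ is a non-constant, $1/q$-periodic trigonometric polynomial with maximum $0$. The functions $V'$ and $D$ have no common zero. The vector field of the pendulum with potential $V$ is
\[
X=P\partial_\theta-V'\partial_P .
\]

From now on we observe the orbit every $q$ steps. We write $\Delta$ for an increment over $q$ steps and $\E'$ for expectation given the past.

\begin{lem}\label{expansions}
With $\hat P=1+|P|$, we have $h=P^2/2+V+O(\kappa|P|)$ and
\begin{gather*}
\Delta\theta=q\kappa P+O(\eps),\qquad \Delta P=O(\kappa),\qquad \E'\Delta P=-q\kappa V'+O(\eps\hat P),\\
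\Delta h=O(\kappa\hat P),\qquad \E'\Delta h=q\eps\big(g+O(|x|+\eps^a)\big),\qquad \E'(\Delta h)^2=q\eps\big(P^2D+O(\kappa\hat P^3)\big).
\end{gather*}
Moreover $\av g=\beta\av D=\beta\sigma^2(r_*)$, and $g=D/2>0$ at the critical points of $V$.
\end{lem}

\begin{proof}
After $j\le q$ steps the orbit is at $(\theta+jp/q,r_*)+O(|x|+\eps)$. This gives the formulas for $\theta$ and $P$. Since $\eps h$ differs from $F$ by a constant, \eqref{step} gives the formula for $\E'\Delta h$. It also gives
\[
\Delta h=\kappa P\sum_{j<q}\om_{n+j}\,v(\theta+jp/q,r_*)+O(\eps\hat P^2),
\]
from which the other two follow. By \eqref{gf2}, $\av g=\lim_{x\to0}(xb+\sigma^2/2)=\beta\sigma^2(r_*)$.

Differentiating $\Psi-\Psi^+=x\bar v$ at $r_*$ gives $\bar v=\Psi_r-\Psi_r^+-V'$. Where $V'=0$, formula \eqref{gf} therefore becomes $2g_f=v^2+\Psi_r^2-(\Psi_r^+)^2$. Its average over the $q$-periodic orbit is $D$.
\end{proof}

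Put $\cL\varphi=(q\eps)^{-1}\E'\Delta\varphi$, and consider the normalised occupation measure
\[
\nu=q\eps^{2-\beta}\sum_{jq<n}\mathrm{Law}(\theta_{jq},r_{jq}).
\]
Up to $o(1)$, the measures $\eps^\beta\nu$ and $\mu_\eps$ give the same integral to any fixed continuous function of $r$ with compact support. We also write $\int\cL\varphi\,d\nu$ for the corresponding sum of expectations. This sum telescopes, so
\begin{equation}\label{tele}
\int\cL\varphi\,d\nu=O\big(\eps^{1-\beta}\|\varphi\|_\infty\big).
\end{equation}
Each test function below is constant near each boundary circle of the strip, and we extend it by these constants. Sets such as $\{h\le1\}$ are understood to lie in the strip. Note that $h$ is bounded below and that $\hat h:=1+|h|\asymp\hat P^2$.

Lemma \ref{expansions} and Taylor's formula give two expansions. First, if $|\phi^{(j)}(h)|\le C\hat h^{1-\beta-j}$ for $j=1,2,3$, then
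\begin{equation}\label{ito}
\cL\phi(h)=g\phi'+\tfrac12P^2D\phi''+O\big((|x|+\eps^a)\hat h^{-\beta}\big).
\end{equation}
Second, let $z=(h-h_0)/y$, where $|h_0|\le1$ and $c\ell\le y\le1$ for a fixed $c>0$. Let $\varphi(\theta,P,z)$ have bounded derivatives of orders one to three. Where $h$ is bounded,
\begin{equation}\label{layer}
y\,\cL\varphi=\frac y\kappa\,X\varphi+\frac1{2y}\,P^2D\,\varphi_{zz}+O(1),
\end{equation}
with $X$ acting on the first two variables only. Indeed, all the other terms of $\E'\Delta\varphi$ are $O(\kappa^2/y+\kappa^3/y^3)$, and $\kappa\le Cy^2$. In both formulas the error vanishes unless the point is within one step of the support of the differential of the test function.

Some test functions will have a jump at $P=0$, or at a zero of $V$. This is harmless in the following two situations.
\begin{equation}\label{jumps}
\begin{aligned}
&\text{If } h\ge c\ell, \text{ then } |P|\ge c'\sqrt\ell\gg\kappa .\\
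&\text{If } h\le-c\ell, \text{ then } \operatorname{dist}(\theta,\{V=0\})\ge c'\sqrt\ell\gg\kappa .
\end{aligned}
\end{equation}
In each case a step cannot cross the corresponding jump.

Finally, we compensate for the zeros of $D$. For $\Theta_0=-c_1PV'e^{-KV}$ we have
\[
P^2D+X\Theta_0=P^2\big(D+c_1e^{-KV}(KV'^2-V'')\big)+c_1e^{-KV}V'^2 .
\]
Since $V'\ne0$ at the zeros of $D$, we can choose $K$ large and then $c_1$ small so that
\begin{equation}\label{coercive}
P^2D+X\Theta_0\ge c\,(P^2+V'^2).
\end{equation}

The next lemma says that the islands of the pendulum do not trap the orbit.

\begin{lem}\label{core}
$\nu(h\le1)\le C\nu(1\le h\le3)+o(1)$.
\end{lem}

\begin{proof}
Let $\phi'=e^{\lambda h}(1-\chi(h))$, with $\phi=0$ for $h\ge2$, and put $\varphi=\phi(h)+\frac\kappa2\phi''(h)\Theta_0$. By \eqref{ito}, and by \eqref{layer} with $y=1$,
\[
\cL\varphi=g\phi'+\tfrac12\phi''\,(P^2D+X\Theta_0)+O(\eps^a).
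\]
On $\{h\le1\}$ the main term is at least $e^{\lambda h}(g+\frac12c\lambda V'^2)$. For large $\lambda$ this is bounded below by a positive constant, because $g>0$ where $V'=0$. Elsewhere $\cL\varphi$ is bounded, and it vanishes for $h\ge3$. Now apply \eqref{tele}.
\end{proof}

\subsection{The transition zone}\label{sec:TZ}

For $h>0$ put
\[
Q(\theta,h)=\sqrt{2(h-V(\theta))},\qquad G(h)=\av{g/Q},\qquad \Sigma(h)=\av{DQ}.
\]
When $h$ is bounded away from zero, $|P|=Q+O(\kappa)$. By Lemma \ref{expansions}, $2G/\Sigma=\beta/h+O(h^{-2})$ as $h\to\infty$. So there is a function $W>0$ with
\begin{equation}\label{W}
GW+\tfrac12\Sigma W'=0,\qquad W(h)\sim(2h)^{-\beta}\quad(h\to\infty).
\end{equation}
It satisfies $W^{(j)}=O(h^{-\beta-j})$ for $h\ge1$. It extends continuously to $h=0$, because $G=O(h^{-1/2})$ and $\Sigma\ge c$. The important point is that the same $W$ serves above and below the resonance.

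Write $\int_\pm$ for the integral over $\{\pm P>0\}$, and define
\[
\Lambda^\pm(y)=\frac1y\int_\pm Q^2D\,W\chi'(h/y)\,d\nu,\qquad
\bar\Lambda^\pm(y)=\frac1y\int_\pm Q\Sigma\,W\chi'(h/y)\,d\nu .
\]
These play the role of a local time at the energy level $y$, in natural scale. We show that they hardly depend on $y$. Let
\[
M=1+\sup_{y\ge1}\,y^{-\beta}\nu(y\le h\le2y).
\]
By Lemma \ref{core}, $\nu(h\le1)\le CM$.

\begin{lem}\label{flux}
Fix small $\eta,\delta>0$ and put $H=\delta^2/\eps$. Uniformly in $\eta\le y\le H$, both $\Lambda^\pm(y)$ and $\bar\Lambda^\pm(y)$ differ from $\bar\Lambda^\pm(H)$ by at most
\[
C\delta^{1-\alpha}+M\big(C\delta+o(1)\big),
\]
where $C$ is independent of $\eta$ and $\delta$.
\end{lem}

\begin{proof}
Let $\mathcal E$ denote any quantity bounded by $M(C\delta+o(1))$. Summing over dyadic ranges of $h$ gives
\begin{equation}\label{err}
\int_{h\le3H}(|x|+\eps^a)\,\hat h^{-\beta}\,d\nu\le CM\big(\delta+\eps^a\log(1/\eps)\big)=\mathcal E .
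\end{equation}
The constants below depend on $\eta$ only in the region $h\le1$. That region contributes $O(M\eps^a)$ to \eqref{err}, so this dependence is absorbed in the $o(1)$.

\emph{Averaging.} Let $\Phi(\theta,h)$ be supported in $\eta\le h\le2H$, with $\partial_\theta^i\partial_h^j\Phi=O(h^{-\beta-j})$ for $i\le1$ and $j\le2$. The function
\[
\Gamma(\theta,h)=\int_0^\theta\big(\Phi/Q-\av{\Phi/Q}\big)\,d\theta'
\]
is periodic in $\theta$, and $\partial_\theta^i\partial_h^j\Gamma=O(h^{-\beta-1/2-j})$ for $i+j\le2$. By Lemma \ref{expansions}, on $\{\pm P>0\}$,
\[
\kappa\,\cL\Gamma=P\Gamma_\theta+O(\kappa h^{1/2-\beta})=\pm\big(\Phi-Q\av{\Phi/Q}\big)+O\big((|x|+\kappa)h^{-\beta}\big).
\]
Apply \eqref{tele} to $\kappa\Gamma\one_{\pm P>0}$; its right side is $o(1)$. With \eqref{err} we obtain
\begin{equation}\label{avg}
\int_\pm\Phi\,d\nu=\int_\pm Q\av{\Phi/Q}\,d\nu+\mathcal E .
\end{equation}
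In particular $\Lambda^\pm(y)=\bar\Lambda^\pm(y)+\mathcal E$.

\emph{Change of level.} Let $\vartheta=\chi(h/y)-\chi(h/H)$, and define $\phi$ by $\phi'=W\vartheta$ and $\phi=0$ for $h\le y$. Then $\eps^{1-\beta}\|\phi\|_\infty\le C(\eps H)^{1-\beta}=C\delta^{1-\alpha}$. Apply \eqref{tele} and \eqref{ito} to $\phi\,\one_{\pm P>0}$. Replacing $P^2$ by $Q^2$ does not change the form of the error in \eqref{ito}. We get
\[
\int_\pm\vartheta\,\big(gW+\tfrac12Q^2DW'\big)\,d\nu+\tfrac12\big(\Lambda^\pm(y)-\Lambda^\pm(H)\big)=O(\delta^{1-\alpha})+\mathcal E .
\]
By \eqref{avg} and \eqref{W}, the integral is itself $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}(a)]
For $y\ge1/2$ we have
\[
\bar\Lambda^+(y)+\bar\Lambda^-(y)\asymp y^{-\beta}\int\chi'(h/y)\,d\nu .
\]
The total mass of $\nu$ is $O(\eps^{-\beta})$, and $h=O(1/\eps)$ in the strip. Hence $\bar\Lambda^\pm(H)$, and the terms with $y\ge H/2$ in the definition of $M$, are bounded by a constant $C_\delta$.

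For $1\le y\le H/2$, the sum of $\chi'(h/y')$ over $y'\in\{2y/3,\,y,\,3y/2\}$ is bounded below on $[y,2y]$. Lemma \ref{flux} therefore gives $M\le C_\delta+M(C\delta+o(1))$. Fixing one small $\delta$, we conclude that for small $\eps$
\begin{equation}\label{M}
M\le C,\qquad \nu(h\le6)\le C .
\end{equation}

Now let $\delta$ be any small number. On $\{\delta/2\le|x|\le3\delta\}$ we have $h\asymp\delta^2/\eps$, so the $\eps^\beta\nu$-measure of this set is at most $C\delta^{2\beta}=C\delta^{1+\alpha}$. If $\beta>0$, summing over dyadic ranges gives the same bound for $\{|x|\le3\delta\}$.
\end{proof}

\subsection{The separatrix}\label{sec:sep}

It remains to compare the two sides near $h=0$. Let $\theta_1,\dots,\theta_J$ be the zeros of $V$, in cyclic order. We call the points $(\theta_j,0)$ \emph{saddles}, although they may be degenerate. Since $V$ has a zero of order at most $2d$ at $\theta_j$, near that point
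\begin{equation}\label{loj}
|V'|\ge c|V|^{1-1/(2d)},\qquad |V|\le C|\theta-\theta_j|\,|V'| .
\end{equation}

\begin{lem}\label{thin}
Fix $c>0$. For $|h_0|\le1$, small $\rho>0$ and small $y\ge c\ell$:
\begin{itemize}
\item[(i)] $\int_{|h-h_0|\le y}P^2\,d\nu\le Cy$;
\item[(ii)] $\nu(y\le|h|\le2y)\le Cy^{1/(2d)}$;
\item[(iii)] the integral of $P^2\,d\nu$ over $\{y\le|h|\le2y,\ |\theta-\theta_j|\le\rho\}$ is at most $C(\rho+\sqrt y)\,y$.
\end{itemize}
\end{lem}

\begin{proof}
Take a convex $\varphi(z)$ that vanishes for $z\ge4$, is affine for $z\le-4$, and has $\varphi''\ge1$ on $[-3,3]$. Since $h$ is bounded below, $y\|\varphi\|_\infty\le C$. So \eqref{tele}, \eqref{layer} and \eqref{M} give
\[
\int_{|z|\le3}P^2D\,d\nu\le Cy .
\]
Next apply the same three formulas to $\xi(z)\Theta(\theta,P)$, where $\xi\ge0$ is a bump function supported in $[-3,3]$. The term containing $\xi''$ is bounded by the estimate just obtained. Therefore
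\begin{equation}\label{transport}
\int\xi(z)\,X\Theta\,d\nu=O(\kappa/y)=O(y).
\end{equation}
With $\Theta=\Theta_0$ and \eqref{coercive}, this proves (i).

For the rest take $h_0=0$. Let $\xi=1$ on $\pm[1,2]$, with support in $\pm[\frac12,3]$. On this support, $|P|$ is bounded below away from the saddles. By \eqref{jumps}, we may use the following functions in \eqref{transport}.
\begin{itemize}
\item For $h>0$, take $\Theta=\sgn(P)\gamma(\theta)$, where $\gamma$ is smooth and periodic with $\gamma'=1$ near each $\theta_j$. Put $\varpi=|P|$.
\item For $h<0$, take $\Theta=P\gamma(\theta)$, where $\gamma=\sgn(\theta-\theta_j)$ near each $\theta_j$ and $\gamma$ is smooth elsewhere. Put $\varpi=P^2+|V'|$.
\end{itemize}
In both cases $X\Theta\ge\varpi-CP^2$ on the support of $\xi$. By (i) and \eqref{transport},
\[
\int_{y\le|h|\le2y}\varpi\,d\nu\le Cy .
\]
For $h\ge y$ we have $|P|\ge c\sqrt y$, and for $h\le-y$ we have $|V|\ge y/2$. By \eqref{loj}, $\varpi\ge cy^{1-1/(2d)}$ in both cases, which gives (ii).

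On the set in (iii), we have $|P|\le C(\rho+\sqrt y)$ if $h>0$, and $P^2\le2|V|\le C\rho|V'|$ if $h<0$. So $P^2\le C(\rho+\sqrt y)\varpi$ there, which gives (iii).
\end{proof}

Put
\[
N^\pm(y)=\frac1y\int_\pm P^2D\,\chi'(h/y)\,d\nu .
\]

\begin{lem}\label{glue}
$N^+(\ell)-N^-(\ell)\to0$ as $\eps\to0$.
\end{lem}

\begin{proof}
The separatrix consists of $2J$ arcs $e=(j,\pm)$. The arc $(j,\pm)$ lies in the half-strip $\{\theta_j<\theta<\theta_{j+1},\ \pm P>0\}$. On this half-strip we use the coordinates $z=h/\ell$ and $\tau$, where
\[
d\tau=\pm D\sqrt{-2V}\,d\theta
\]
and $\tau=0$ at the saddle from which the arc starts. Since $D$ has finitely many zeros, $\tau$ is strictly monotone. It ranges over an interval $(0,\tau_e)$, whose length is the same for $(j,+)$ and $(j,-)$.

Consider the image of $\ell^{-1}P^2D\,\nu$ in these coordinates. By Lemma \ref{thin}(i), along a subsequence it converges vaguely to a measure $\lambda_e$ on $(0,\tau_e)\times\R$, and
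\begin{equation}\label{ulf}
\sup_{z}\lambda_e\big((0,\tau_e)\times[z,z+1]\big)<\infty .
\end{equation}

\emph{Along an arc.} Let $\varphi\in C_c^\infty((0,\tau_e)\times\R)$, regarded as a function on the half-strip. Near its support $|P|$ is bounded below, so by Lemma \ref{thin}(i) the error in \eqref{layer} has integral $O(\ell)$. Also $X\varphi=P^2D\varphi_\tau(1+o(1))$ there. Take $y=\ell$, so that $y/\kappa=1/\ell$. Then \eqref{tele} and \eqref{layer} give
\[
\int\big(\varphi_\tau+\tfrac12\varphi_{zz}\big)\,d\lambda_e=0 .
\]
So $\lambda_e$ has a smooth density $\varrho_e\ge0$ solving $\partial_\tau\varrho_e=\frac12\partial_z^2\varrho_e$. By Theorem \ref{widder}, $\varrho_e(\tau,\cdot)=p_\tau*m_e$ for a measure $m_e\ge0$, where $p_\tau$ is the heat kernel. By \eqref{ulf}, $\sup_zm_e[z,z+1]<\infty$. In particular $\varrho_e$ extends smoothly to $\tau=\tau_e$.

\emph{Past a saddle.} A pendulum orbit with $z>0$ goes over the saddle, and one with $z<0$ turns back. So the arc $e$ is followed by $\pi_+e$ or by $\pi_-e$ respectively, where
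\[
\pi_+(j,\pm)=(j\pm1,\pm),\qquad \pi_-(j,\pm)=(j,\mp).
\]
Let $\xi\in C_c^\infty$ be supported in one of the half-lines $\{\pm z>0\}$, and let $e'=\pi_\pm e$ accordingly. For small $\rho>0$, let $\varphi$ equal
\[
\xi(z)\Big(1-\chi\Big(\frac{\tau_e-\tau}\rho\Big)\Big)\ \text{ near the end of } e,\qquad
\xi(z)\Big(1-\chi\Big(\frac\tau\rho\Big)\Big)\ \text{ near the start of } e',
\]
and zero elsewhere. Both pieces equal $\xi(z)$ where they meet. The only jumps of $\varphi$ are of the kinds covered by \eqref{jumps}, so \eqref{layer} applies.

By Lemma \ref{thin}(ii), the integral of the error in \eqref{layer} tends to zero with $\eps$. Now let $\eps\to0$ and then $\rho\to0$. The term with $\varphi_{zz}$ disappears, by Lemma \ref{thin}(iii). The term with $X\varphi$ tends to $\int\xi\,\varrho_e(\tau_e,z)\,dz-\int\xi\,dm_{e'}$. Hence
\[
m_{\pi_\pm e}=\varrho_e(\tau_e,z)\,dz\qquad\text{on }\{\pm z>0\}.
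\]

By Lemma \ref{liouville}, all the $\varrho_e$ equal one constant $\varrho$. By Lemma \ref{thin}(iii), no mass in $\{1\le z\le2\}$ is lost at the saddles. So along the subsequence both $N^+(\ell)$ and $N^-(\ell)$ tend to $\varrho\sum_j\tau_{(j,+)}$. Every subsequence has a further subsequence of this kind, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}(b)]
Fix a small $\eta>0$. Apply \eqref{tele} and \eqref{layer}, with $y=\ell$ and $h_0=0$, to $\varphi(z)\one_{\pm P>0}$, where $\varphi'=\chi(z)-\chi(\ell z/\eta)$ and $\varphi=0$ for $z\le1$. Summing Lemma \ref{thin}(ii) over dyadic ranges, we get
\[
|N^\pm(\ell)-N^\pm(\eta)|\le C\nu(\ell/2\le h\le3\eta)+o(1)\le C\eta^{1/(2d)}+o(1).
\]
By Lemma \ref{thin}(i),
\[
|\Lambda^\pm(\eta)-W(0)N^\pm(\eta)|\le C\sup_{0\le h\le2\eta}|W(h)-W(0)|+o(1).
\]
Together with Lemma \ref{glue}, these bounds show that $\limsup_{\eps\to0}|\Lambda^+(\eta)-\Lambda^-(\eta)|$ tends to zero with $\eta$. Lemma \ref{flux} and \eqref{M} then give
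\[
\limsup_{\eps\to0}|\bar\Lambda^+(H)-\bar\Lambda^-(H)|\le C(\delta+\delta^{1-\alpha}).
\]
On the support of $\chi'(h/H)$ we have $h=x^2/2\eps+O(1)$ and $Q\Sigma W\sim\sigma^2(r_*)(2h)^{1-\beta}$. Therefore
\[
\bar\Lambda^+(H)-\bar\Lambda^-(H)=\sigma^2(r_*)\int k_\delta\,d\mu_\eps+o(1),
\]
which completes the proof.
\end{proof}

\appendix

\section{Two classical theorems and an auxiliary lemma}

\begin{thm}[Engelbert--Schmidt; {\cite[Theorem 5.5.7]{KS}}]\label{ES}
Let $\varsigma:\R\to\R$ be a Borel function. Suppose that its zeros are exactly the points in no neighbourhood of which $\varsigma^{-2}$ is integrable. Then, for every initial distribution, the equation $dY=\varsigma(Y)\,dB$ has a weak solution, and this solution is unique in law.
\end{thm}

Let $p_\tau(z)=(2\pi\tau)^{-1/2}\exp(-z^2/2\tau)$.

\begin{thm}[Widder \cite{W}]\label{widder}
Every non-negative solution of $\partial_\tau\varrho=\frac12\partial_z^2\varrho$ on $(0,\tau_0)\times\R$ has the form $p_\tau*m$ for a non-negative measure $m$.
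\end{thm}

\begin{lem}\label{liouville}
Let $\pi_+$ and $\pi_-$ be permutations of a finite set that together act transitively. For each element $e$, let $\tau_e>0$, let $m_e\ge0$ be a measure with $\sup_zm_e[z,z+1]<\infty$, and put $\varrho_e(\tau,\cdot)=p_\tau*m_e$. Suppose that
\[
m_{\pi_\pm e}=\varrho_e(\tau_e,z)\,dz\qquad\text{on }\{\pm z>0\}.
\]
Then all the $\varrho_e$ are equal to the same constant.
\end{lem}

\begin{proof}
The functions $U_e=\exp(-\varrho_e)$ take values in $(0,1]$ and satisfy
\[
\partial_\tau U_e=\tfrac12\partial_z^2U_e-\tfrac12U_e(\partial_z\varrho_e)^2 .
\]
For $\pm z>0$ we have $U_{\pi_\pm e}(0+,z)=U_e(\tau_e,z)$. Since $\pi_\pm$ are permutations,
\[
\sum_eU_e(0+,z)=\sum_eU_e(\tau_e,z)\qquad\text{for all }z\ne0 .
\]
Multiply the equation by $\xi_L(z)=1-\chi(|z|/L)$, integrate over $(0,\tau_e)\times\R$, and sum over $e$. The boundary terms cancel, by bounded convergence. What remains is
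\[
\sum_e\iint\xi_L\,U_e(\partial_z\varrho_e)^2=\sum_e\iint\xi_L''\,U_e=O(1/L).
\]
Letting $L\to\infty$ gives $\partial_z\varrho_e=0$, so each $\varrho_e$ is constant. By transitivity the constants agree.
\end{proof}

\end{document}
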